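\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\II}{I}
\DeclareMathOperator{\AHI}{AHI}
\DeclareMathOperator{\SiKh}{\Sigma Kh}
\DeclareMathOperator{\SiHI}{\Sigma HI}
\DeclareMathOperator{\CKh}{CKh}
\DeclareMathOperator{\CI}{CI}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\vp}{\mathbf{v}_+}
\newcommand{\vm}{\mathbf{v}_-}
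\newcommand{\bw}{\mathbf{w}}
\newcommand{\mfo}{\mathfrak{o}}
\newcommand{\ga}{\gamma}
\newcommand{\ot}{\otimes}

\title[Instantons and deformed APS homology]{Instantons and the deformed Asaeda--Przytycki--Sikora homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the second page of the Kronheimer--Mrowka spectral sequence, with complex coefficients, for all links in thickened oriented surfaces that have non-empty boundary or genus at least two. It is the homology of an explicit complex, which differs by signs from the deformed Asaeda--Przytycki--Sikora complex of Li--Xie--Zhang. They conjectured that their own homology is the second page. We prove this for links that are null-homologous mod $2$, and we give a counterexample in every other mod $2$ homology class of a closed surface.
\end{abstract}

\maketitle

\section{Introduction}

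Khovanov homology \cite{Kh} is the second page of a spectral sequence converging to singular instanton homology. This theorem of Kronheimer--Mrowka \cite{KM-unknot} underlies many of the known detection results. Their spectral sequence also exists for links in thickened surfaces, where Khovanov homology was generalized by Asaeda--Przytycki--Sikora \cite{APS}. Xie \cite{Xie} identified the second page for the annulus, and Xie--Zhang \cite{XZ-torus} related the two theories on the torus. For planar surfaces, Li--Xie--Zhang \cite{LXZ1} found that the instanton complex has additional terms, of the kind introduced by Winkeler \cite{Win}. In \cite{LXZ2} they defined a deformation $\SiKh_\lambda$ of Asaeda--Przytycki--Sikora homology on every oriented surface. They showed that in genus zero its differential agrees with the instanton differential up to a power of $i$ on each component, and they conjectured that in general the second page is $\SiKh_\lambda(L;\bC)$ for some $\lambda\neq0$ \cite[Section 6]{LXZ2}.

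This paper settles the conjecture. Let $R$ be a closed oriented surface of genus at least two; surfaces with boundary are treated as subsurfaces of $R$. To each link diagram $D$ on $R$ we associate a complex $\cC(D)$, obtained from the complex for $\SiKh_1$ by an explicit change of signs. Our main result, Theorem \ref{thm_main}, is that \emph{the instanton cube of resolutions of $D$ is isomorphic to $\cC(D)\ot\bC$ as a chain complex}. Its homology is a link invariant (Theorem \ref{thm_invariance}). If the link is null-homologous mod $2$, or lies over a planar subsurface, then the signs can be removed and the conjecture holds for every $\lambda\ne0$ (Theorem \ref{thm_conjecture}). In general they cannot be removed: every non-zero class in $H_1(R;\bZ/2)$ contains a link for which $\SiKh_\lambda(L;\bC)$ has dimension $8$ and the instanton homology has dimension $12$ (Theorem \ref{thm_counterexample}). This example also exists on the closed torus, where we do not compute the second page.

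The difficulty is that the cube contains many vanishing compositions, so the equation $d^2=0$ says little about its coefficients. We pass to the local coefficients of \cite{KM-YAFT,KM-s}. There the cube splits generically over the Eulerian orientations of $D$, as in Lee's theory \cite{Lee}, and the problem becomes one of recovering a lattice. The use of orientation idempotents for non-contractible circles is modeled on Akhmechet's annular theory \cite{Akh}, and the combinatorics of reversing faces comes from the theory of height functions \cite{Propp}. Checkerboard colorability plays a similar role for the signs in virtual Khovanov homology \cite{Man}; see also \cite{QW}, where a foam version of Asaeda--Przytycki--Sikora homology is compared with the original one mod $2$.

Section \ref{sec_notation} fixes the notation, and Section \ref{sec_band} constructs $\cC(D)$. Section \ref{sec_local} studies the instanton map of a single band, and Section \ref{sec_page} assembles these maps to prove the main theorem. Section \ref{sec_Kh} contains the invariance, the positive part of the conjecture, and a detection result. The counterexample is in Section \ref{sec_counter}.

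\section{Notation}
\label{sec_notation}

Let $R$ be a closed connected oriented surface of genus $g$. We assume $g\ge2$ except in Section \ref{sec_counter}. A \emph{multicurve} is an embedded closed $1$--manifold in $R$, viewed as a link in $\{0\}\times R\subset(-1,1)\times R$. We write $L_1\cdot L_2$ for the link obtained by placing $L_1$ above $L_2$. A contractible circle $C$ bounds a unique disk $\Delta(C)$. An orientation of $C$ is \emph{counterclockwise} if $\Delta(C)$ is on its left. Non-contractible circles are called \emph{essential}.

Suppose $b\subset R$ is a band attached to a multicurve $c$, and let $c_b$ be the result of the surgery. Then $b$ is a \emph{merge}, a \emph{split}, or \emph{one-to-one}, according to its effect on the number of circles. An orientation $\mfo$ of $c$ is \emph{positive} for $b$ if $b$ is on the right of both attaching arcs, and \emph{negative} if $b$ is on the left of both. In these two cases we call $\mfo$ \emph{compatible} with $b$; it then induces an orientation of $c_b$, also denoted by $\mfo$. A one-to-one band has no compatible orientation. Note that $\mfo$ is positive for $b$ if and only if it is negative for the reverse surgery from $c_b$ to $c$.

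If $D$ is a link diagram on $R$ with $k$ crossings, its resolutions are denoted by $D_v$ for $v\in\{0,1\}^k$, and $|v|=\sum v_i$. An \emph{edge} $v\to v'$ of the cube changes one coordinate from $0$ to $1$, and is given by a band attached to $D_v$. The \emph{trace} of a crossing in $D_v$ is the short arc joining the two arcs of its smoothing. A commutative cube of modules is made into a complex by inserting the usual signs. A \emph{face} of $D$ is a component of $R\setminus D$.

Fix $p\in R$. Following \cite{LXZ1}, let
\[
\SiHI(L)=\II(S^1\times R,L,S^1\times\{p\}\,|\,R)
\]
be the generalized eigenspace of $(\mu(R),\mu(\mathrm{pt}))$ with eigenvalues $(2g-2,2)$ in singular instanton homology over $\bC$. The sign of a cobordism map is fixed by a choice of $I$--orientation. These can be chosen on the edges of the cube so that the two composite orientations agree on every square \cite[Section 6]{KM-unknot}. This gives a complex
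\[
\CI(D)=\bigoplus_v\SiHI(D_v),
\]
which is independent of the choices up to isomorphism. Its homology is the \emph{second page} of the Kronheimer--Mrowka spectral sequence \cite[Section 6]{KM-unknot}, \cite[Proposition 6.12]{LXZ1}. With our convention for the edges, the spectral sequence converges to $\SiHI(\overline L)$, where $\overline L$ is the mirror image of the link represented by $D$.

\section{Band surgery homomorphisms with signs}
\label{sec_band}

The signs in $\cC(D)$ are determined by the following count. If $C$ is a contractible circle of $D_v$, let
\begin{equation}
\label{eqn_n}
n(C)=\#\{\text{traces of $0$--smoothings in }\Delta(C)\}+\#\{\text{circles of $D_v$ in the interior of }\Delta(C)\}.
\end{equation}

We will need a slightly more general version. Let $B$ be one of the following:
\begin{enumerate}
\item[(a)] the empty set;
\item[(b)] the surface $R$, provided $D$ has a checkerboard coloring;
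\item[(c)] a disk whose boundary meets $D$ transversely in a non-empty set, and which is cut by $D$ into disks.
\end{enumerate}
Fix a checkerboard coloring of $B\setminus D$. It induces a coloring of $B\setminus D_v$, and we let $B_v$ be the closure of the black part. Modify \eqref{eqn_n} by counting only the traces outside $B$, and by adding $\chi(\Delta(C)\cap B_v)$. Define
\[
\rho(C)=(-1)^{n(C)}.
\]
For the band $b$ of an edge $v\to v'$, let $s(b)=-1$ if $b$ lies in the white part of $B\setminus D_v$, and $s(b)=1$ otherwise. This sign depends only on the crossing.

\begin{lem}
\label{lem_signs}
Let $b$ be the band of an edge, and let $s=s(b)$.
\begin{enumerate}
\item If a contractible circle $C$ is disjoint from $b$, then $\rho(C)$ is unchanged by the surgery.
\item Suppose $C,C_1,C_2$ are contractible. If $b$ merges $C_1,C_2$ to $C$, then $\rho(C)=s\rho(C_1)\rho(C_2)$. If $b$ splits $C$ to $C_1,C_2$, then $\rho(C)=-s\rho(C_1)\rho(C_2)$.
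\item If $\Delta(C)\subset B$, then $\rho(C)=1$ if and only if the region just outside $C$ is black.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Nothing changes if $b$ is outside $\Delta(C)$. If $b$ is inside, then the number of interior circles changes by one, and so does exactly one of the other two terms of $n(C)$.

(2) The disks $\Delta(C_1),\Delta(C_2)$ are disjoint or nested, and the mod $2$ sum of the three disks is $b$. So only two things contribute to $n(C)+n(C_1)+n(C_2)$ mod $2$. In the nested case, the inner circle contributes $1$. If $s=1$, the band contributes $1$ when it lies in one of the disks before the surgery, that is, for a nested merge or a disjoint split. The total is then even for merges and odd for splits. If $s=-1$, the band contributes in the other two cases instead.

(3) The Euler characteristic of the planar surface $\Delta(C)\cap B_v$ has the parity of its number of boundary circles. Hence $n(C)$ is odd exactly when $C$ is one of these circles.
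\end{proof}

Let $h$ be a formal variable, and let $W(D_v)$ be the free $\bZ[h^{\pm1}]$--module with a generator $e_\mfo$ for each orientation $\mfo$ of $D_v$. For an edge with band $b$, define
\begin{equation}
\label{eqn_Lee}
e_\mfo\longmapsto
\begin{cases}
e_\mfo&\text{if $\mfo$ is positive for $b$},\\
s(b)\,h\,e_\mfo&\text{if $\mfo$ is negative for $b$},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
These maps form a commutative cube, since each coefficient depends only on $\mfo$ near the crossing.

The module $W(D_v)$ is a tensor product over the circles of $D_v$. For an essential circle, we keep the basis given by its two orientations. For a contractible circle $C$, let $e_\circlearrowleft$ and $e_\circlearrowright$ be the counterclockwise and clockwise generators, and use the basis
\begin{equation}
\label{eqn_basis}
\vp=e_\circlearrowleft+\rho(C)\,h^{-1}e_\circlearrowright,\qquad \vm=e_\circlearrowright .
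\end{equation}
Let $V_h(D_v)$ be the $\bZ[h]$--span of the tensor products of these basis vectors.

We now write \eqref{eqn_Lee} in this basis. By Lemma \ref{lem_signs}(1), it is the identity on the circles disjoint from $b$. For an essential circle involved in the surgery, let $\bw$ and $\bw'$ be the generators given by the positive and the negative orientation. Write $s=s(b)$, $\rho=\rho(C)$, $\rho_i=\rho(C_i)$, and omit tensor signs. Substituting \eqref{eqn_basis} and using Lemma \ref{lem_signs}(2) gives the following list. Generators that do not appear are mapped to zero.
\begin{enumerate}
\item Contractible circles $C_1,C_2$ with disjoint disks merge to $C$:
\[
\vp\vp\mapsto\vp,\quad \vp\vm\mapsto s\rho_1\vm,\quad \vm\vp\mapsto s\rho_2\vm,\quad \vm\vm\mapsto sh\vm.
\]
\item Contractible circles with $C_2\subset\Delta(C_1)$ merge to $C$:
\[
\vp\vp\mapsto s\rho_2\vp,\quad \vp\vm\mapsto -s\rho\vm+sh\vp,\quad \vm\vp\mapsto\vm.
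\]
\item $C$ splits to contractible circles $C_1,C_2$ with disjoint disks:
\[
\vp\mapsto -s\rho_2\vp\vm-s\rho_1\vm\vp+sh\vp\vp,\quad \vm\mapsto\vm\vm.
\]
\item $C$ splits to contractible circles with $C_2\subset\Delta(C_1)$:
\[
\vp\mapsto\vp\vm+s\rho\vm\vp,\quad \vm\mapsto -s\rho_2\vm\vm+sh\vm\vp.
\]
\item A contractible circle $C$ merges with an essential circle:
\[
\vp\bw\mapsto\bw,\quad \vp\bw'\mapsto s\rho\bw',\quad \vm\bw'\mapsto sh\bw'.
\]
\item A contractible circle $C$ splits from an essential circle:
\[
\bw\mapsto\vm\bw,\quad \bw'\mapsto -s\rho\vm\bw'+sh\vp\bw'.
\]
\item A contractible circle $C$ splits to two essential circles:
\[
\vp\mapsto\bw\bw+s\rho\bw'\bw',\quad \vm\mapsto sh\bw'\bw'.
\]
\item Two essential circles merge to a contractible circle $C$:
\[
\bw\bw\mapsto\vm,\quad \bw'\bw'\mapsto -s\rho\vm+sh\vp.
\]
\item All three circles are essential:
\[
\bw\bw\mapsto\bw,\quad \bw'\bw'\mapsto sh\bw',\qquad\text{or}\qquad \bw\mapsto\bw\bw,\quad \bw'\mapsto sh\bw'\bw'.
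\]
\end{enumerate}
One-to-one bands give the zero map. No negative power of $h$ occurs, so the modules $V_h(D_v)$ form a commutative cube.

\begin{defn}
Let $\cC_h(D;B)$ be the complex of this cube, and let $\cC(D;B)$ be its specialization at $h=0$. We write $\cC(D)$ for $\cC(D;\emptyset)$.
\end{defn}

If we set $h=0$ in the list, replace every remaining coefficient by $1$, and multiply Case (9) by $\lambda$, we obtain the maps $T_\lambda(b)$ of \cite[Section 3]{LXZ2}. Their complex is denoted by $\CKh_\lambda(D)$, and its homology by $\SiKh_\lambda(L)$. In particular, $\cC(D)$ and $\CKh_1(D)$ agree mod $2$. When $B=R$, Lemma \ref{lem_signs}(3) shows that each of the coefficients $\pm s\rho$, $\pm s\rho_i$ in the list equals $1$. Hence
\begin{equation}
\label{eqn_checkerboard}
\cC(D;R)=\CKh_1(D).
\end{equation}

\section{Instanton homology with local coefficients}
\label{sec_local}

\subsection{Results from gauge theory}
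We use the local system defined by the holonomy along the link \cite{KM-YAFT}, \cite[Section 3.1]{KM-s}, completed at the trivial local system. The coefficient ring is $\Lambda=\bC[[t]]$, where $t$ is the variable called $\lambda$ in \cite{KM-s}. Let $\bK$ be its field of fractions. Since $\Lambda$ is complete, the generalized eigenspace decompositions at $t=0$ lift to $\Lambda$. Let $Z(L)$ be the summand that lifts $\SiHI(L)$. By the universal coefficient theorem, $\rank Z(L)\le\dim\SiHI(L)$. Equality holds if and only if $Z(L)$ is free, and then $\SiHI(L)=Z(L)/tZ(L)$.

An excision isomorphism is induced by a cobordism that is a product near the link. It is therefore defined over $\Lambda$ and commutes with link cobordisms, and by Nakayama's lemma it remains a quasi-isomorphism over $\Lambda$. With this understood, we use the following known facts.

\begin{enumerate}
\item[(I1)] A link cobordism $S$ induces a map $Z(S)$, which up to sign depends only on the isotopy class of the unoriented surface rel boundary. The surface may cross $S^1\times\{p\}$. For oriented links and cobordisms there are canonical signs, with which $Z$ is a functor. Orientation-preserving diffeomorphisms of $R$ induce isomorphisms of this functor. See \cite[Section 3]{KM-YAFT} and \cite[Sections 3, 4]{KM-unknot}.

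\item[(I2)] We have $Z(\emptyset)=\Lambda$. Excision along $R$ gives a map $Z(L_1)\ot Z(L_2)\to Z(L_1\cdot L_2)$, which is natural for oriented cobordisms and, up to sign, independent of orientations. It is an isomorphism with coefficients in $\bC$ or $\bK$, and also over $\Lambda$ if one factor is free. See \cite[Section 7]{KM-suture} and \cite[Propositions 2.11, 2.12]{LXZ1}.

\item[(I3)] Let $U$ be the unknot. Let $\iota$, $\epsilon$, $H$ be the maps of the birth, the death, and the standard genus-one cobordism from $U$ to $U$. Then $Z(U)$ is free on $\iota(1)$ and $H\iota(1)$, and
\[
\epsilon\iota=0,\qquad \epsilon H\iota=\pm2,\qquad H^2=(\text{unit})\cdot t^2\id .
\]
For $\II^\sharp$ this is computed in \cite[Sections 3.1, 4.1]{KM-s}.\footnote{The equality $s^\sharp=s$ asserted in \cite{KM-s} was corrected by Gong \cite{Gong}. We use only the computation for the unknot.} For links in a ball, $Z$ is identified with $\II^\sharp$ by excision \cite{KM-unknot,Xie,LXZ1}.

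\item[(I4)] For links over an essential annulus in $R$, excision identifies $\SiHI$ with the annular instanton homology $\AHI$ \cite{XZ-excision,LXZ1}. For the core $\ga$, the group $\AHI(\ga)$ is the sum of two lines with annular gradings $\pm1$ and equal mod $2$ degrees, and cobordism maps preserve the annular grading \cite[Sections 3, 4]{Xie}.
\end{enumerate}

Disjoint multicurves can be moved to different heights, so (I2) applies to them. We use this to discard the circles that are not involved in a cobordism.

\subsection{Handles}
If $\ga$ is a component of an oriented link, let $H_\ga$ be the map of the product cobordism with a trivial handle added to the cylinder over $\ga$. A trivial handle can slide along a connected surface. Hence the operators $H_\ga$ commute, and an oriented cobordism intertwines $H_\ga$ and $H_{\ga'}$ whenever it connects $\ga$ to $\ga'$. From now on, $h$ denotes an element of $\Lambda$ such that $H^2=h^2$ on $Z(U)$. It generates the ideal $t\Lambda$, and its sign will be fixed in Lemma \ref{lem_pants}.

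By (I3), the identity of $Z(U)$ equals $\pm\frac12(H\iota\epsilon+\iota\epsilon H)$, where the sign is that of $\epsilon H\iota$. Suppose an oriented cobordism $S$ meets a $4$--ball in a standard annulus. After an isotopy, this annulus is the cylinder over an unknot lying above the rest of the link. So (I2) gives the neck-cutting relation
\begin{equation}
\label{eqn_neck}
Z(S)=\tfrac12\big(Z(S_1)+Z(S_2)\big),
\end{equation}
where $S_1,S_2$ are obtained by replacing the annulus with two disks and adding a handle to one disk or the other. The sign must be $+$, as one sees by cutting a trivial handle; in particular $\epsilon H\iota=2$. In the same way, $H_\ga^2=h^2$ for every $\ga$.

For $\eta\in\{h,-h\}$, let $Z^\eta(S)$ be the map over $\bK$ obtained by inserting the idempotent $\frac12(1+H/\eta)$ on every component of $S$. It is a map between the joint $\eta$--eigenspaces of the handle operators. By \eqref{eqn_neck}, compressing $S$ divides $Z^\eta(S)$ by $\eta$. An unknotted sphere has $Z^\eta=\eta^{-1}$.

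An essential annulus in $R$ can be pushed to a cobordism from $\emptyset$ to its boundary, or from its boundary to $\emptyset$. We call these a \emph{cup} and a \emph{cap}.

\begin{lem}
\label{lem_essential}
Let $\ga$ be an oriented essential circle. Then $Z(\ga)$ is the direct sum of the eigenspaces of $H_\ga$ for $h$ and $-h$, and both are free of rank one. For a cup or a cap, $Z^\eta$ is an isomorphism of free $\Lambda$--modules of rank one.
\end{lem}

\begin{proof}
A cup followed by a cap is a torus which compresses to an unknotted sphere, so it has $Z^\eta=1$. By (I2), both eigenvalues occur in $Z(\ga)\ot\bK$. Since $\dim\SiHI(\ga)=2$, the module $Z(\ga)$ is free of rank two. Modulo $t$, the operator $H_\ga$ is nilpotent and preserves the two lines in (I4), so it vanishes. Therefore the idempotents $\frac12(1\pm H_\ga/h)$ are defined over $\Lambda$. The maps $Z^\eta$ of the cup and the cap are then defined over $\Lambda$, and their composition is $1$.
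\end{proof}

Thus for an oriented cobordism $S$ between multicurves with only essential circles, with no closed components, $Z^\eta(S)$ is a map between free $\Lambda$--modules of rank one. We refer to its order of vanishing at $t=0$ as its \emph{order}.

\begin{lem}
\label{lem_pants}
The sign of $h$ can be chosen so that the following hold.
\begin{enumerate}
\item For a merge or split involving three essential circles, $Z^h$ has order $0$ if the orientation is positive, and order $1$ if it is negative.
\item For every circle $\ga$ of a multicurve, $H_\ga$ depends only on the orientation of $\ga$, and it changes sign when that orientation is reversed.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N\subset R$ be a pair of pants with essential boundary circles. Push it to a cobordism from $\emptyset$ to $\partial N$, and let $\nu_\eta(N)\ge0$ be the order of $Z^\eta(N)$. Composing with caps gives the positively oriented merges and splits supported in $N$, so these also have order $\nu_\eta(N)$. A split followed by the reverse merge compresses to a cylinder, and hence has $Z^\eta=\eta$. It follows that the negatively oriented merges and splits have order $1-\nu_\eta(N)$. In particular $\nu_\eta(N)\in\{0,1\}$.

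We claim that $\nu_\eta(N)$ is independent of $N$. Given a pants decomposition of $R$, the union of its $2g-2$ pairs of pants, followed by caps, is isotopic to the closed surface $R$. So the sum of $\nu_\eta$ over the decomposition does not depend on the decomposition. Choose one whose dual graph is a cycle of length $2g-2$ with opposite vertices joined. All of its pairs of pants have connected complement, so they are related by orientation-preserving diffeomorphisms of $R$. By (I1), the sum is either $0$ or $2g-2$. Every $N$ belongs to some pants decomposition, and the claim follows.

Now fix a merge of two essential circles to an essential circle $\ga$, and reduce its map modulo $t$. With the positive orientation, its image is the sum of the $\eta$--eigenlines for which $\nu_\eta=0$. With the negative orientation, its image is the sum of the $\eta$--eigenlines for which $\nu_\eta=1$. The two maps agree up to sign, so they have the same rank. Hence exactly one of $\nu_h,\nu_{-h}$ is zero. Choosing $h$ with $\nu_h=0$ proves (1).

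The operators $H_\ga$ for the two orientations of $\ga$ agree up to sign. Since the two images above coincide, this sign is $-1$. For any circle $\ga'$, merging a small unknot $U$ into $\ga'$ gives a surjection that intertwines $H_U$ with $H_{\ga'}$, for both orientations of the cobordism. So the sign is the same for $U$ and for all circles. Finally, $H_\ga$ is independent of the orientations of the other circles by (I2).
\end{proof}

\subsection{The map of a band}
For an orientation $\mfo$ of a multicurve $c$, let $Z(c,\mfo)\subset Z(c)\ot\bK$ be the joint $h$--eigenspace of the handle operators defined using $\mfo$. By (I2), (I3) and the preceding lemmas, $Z(c)$ is free and
\[
Z(c)\ot\bK=\bigoplus_\mfo Z(c,\mfo)
\]
is a decomposition into lines. Let $\pi_\mfo$ be the projection to $Z(c,\mfo)$. If $\mfo$ has $j$ clockwise contractible circles, define
\[
\ell(c,\mfo)=h^{j}\,\pi_\mfo Z(c).
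\]
This is a free $\Lambda$--module of rank one, and it is multiplicative under the isomorphisms of (I2).

A contractible circle $C\subset c$ bounds a properly embedded disk in $[0,1)\times R$, which is unique up to isotopy. We call it the \emph{dome} of $C$. It defines a birth map $\beta_C:Z(c\setminus C)\to Z(c)$, up to sign. By (I2) and (I3),
\begin{equation}
\label{eqn_birth}
(\beta_C,H_C\beta_C):Z(c\setminus C)^{\oplus2}\to Z(c)\quad\text{is an isomorphism.}
\end{equation}
In particular, $\pi_\mfo\beta_C$ maps $\pi_\mfo Z(c\setminus C)$ onto $\pi_\mfo Z(c)$.

\begin{prop}
\label{prop_band}
Suppose $b$ is a merge or a split attached to $c$. Then
\[
Z(b)\,\ell(c,\mfo)=
\begin{cases}
\ell(c_b,\mfo)&\text{if $\mfo$ is positive},\\
h\,\ell(c_b,\mfo)&\text{if $\mfo$ is negative},\\
0&\text{otherwise.}
\end{cases}
\]
If $b$ is one-to-one, then it induces the zero map on $\SiHI$.
\end{prop}

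\begin{proof}
We may assume that every circle meets $b$. For a merge or split, $Z(b)$ intertwines the handle operators of all three circles. So it vanishes on $Z(c,\mfo)$ if $\mfo$ is not compatible, and otherwise maps it to $Z(c_b,\mfo)$. A split followed by the reverse merge acts by $\pm h$ on each line, so it suffices to consider merges. There are three cases.

\textbf{Case 1:} $c$ has a contractible circle. Then it has one, say $C$, such that $b$ is outside $\Delta(C)$. The composition $Z(b)\beta_C$ is induced by an isotopy from the other circle to $c_b$. Hence $Z(b)$ maps $\pi_\mfo Z(c)$ onto $\pi_\mfo Z(c_b)$. The circle $C$ is clockwise exactly when $\mfo$ is negative, which gives the formula.

\textbf{Case 2:} both circles of $c$ are essential and $c_b$ is contractible. The merge followed by the death of $c_b$ is a cap. The map $Z^h$ of the death takes $\pi_\mfo Z(c_b)$ onto $h^{-1}\Lambda$. By Lemma \ref{lem_essential}, $Z(b)$ maps $\ell(c,\mfo)$ onto $h\,\pi_\mfo Z(c_b)$. The circle $c_b$ is clockwise exactly when $\mfo$ is positive, which gives the formula.

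\textbf{Case 3:} all three circles are essential. This is Lemma \ref{lem_pants}(1).

Finally, a one-to-one band is the only edge in the cube of a link $\ga_1\cdot\ga_2$, where $\ga_1,\ga_2$ are circles meeting once. Both resolutions are essential circles, so this cube has total dimension $4$. By (I2), the limit of its spectral sequence also has dimension $4$. Hence the edge map is zero.
\end{proof}

\section{The second page of the spectral sequence}
\label{sec_page}

We can now state the main theorem.

\begin{thm}
\label{thm_main}
Let $D$ be a link diagram on a closed oriented surface $R$ of genus at least two. Then
\[
\CI(D)\cong\cC(D)\ot\bC
\]
as chain complexes, by an isomorphism that preserves each vertex of the cube. The same holds with $\cC(D;B)$ in place of $\cC(D)$, for every $B$ as in Section \ref{sec_band}.
\end{thm}

Fix $B$, and let $s$ and $\rho$ be the associated signs. We give the maps $Z(b)$ the $I$--orientations used to define $\CI(D)$.

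An orientation $\mfo$ of the arcs of the $4$--valent graph $D$ is \emph{Eulerian} if two arcs enter and two arcs leave each crossing. Every orientation of a resolution determines an Eulerian orientation. Conversely, an Eulerian orientation $\mfo$ allows both smoothings at the crossings where incoming and outgoing arcs alternate, and one smoothing at every other crossing. So the vertices $v$ for which $\mfo$ orients $D_v$ form a subcube. On an edge of this subcube, let $\tau$ be the restriction of $Z(b)$ to $\ell(D_v,\mfo)$, divided by $s(b)h$ if $\mfo$ is negative. By Proposition \ref{prop_band}, the maps $\tau$ form a commutative cube of isomorphisms. We use them to identify all the $\ell(D_v,\mfo)$ with a single module $\ell(\mfo)$.

With respect to any generators of the modules $\ell(\mfo)$, the merges and splits are given by \eqref{eqn_Lee}. It remains to choose the generators so that the lattices $Z(D_v)$ are given by \eqref{eqn_basis}.

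\subsection{Reversing a contractible circle}
Let $C$ be a contractible circle of $D_v$, and let $\mfo^C$ denote the result of reversing $\mfo$ along $C$. For $y\in Z(D_v\setminus C)\ot\bK$, write
\[
\beta_C\,y=y'+h^{-1}y'',
\]
where $y'$ lies in the summands with $C$ counterclockwise and $y''$ lies in those with $C$ clockwise. Let $\psi_C$ be the involution of $Z(D_v)\ot\bK$ that exchanges $y'$ and $y''$ for all $y$. It does not depend on the sign of $\beta_C$; for this reason we never have to compute the sign of a cobordism map. By \eqref{eqn_birth}, the map
\[
\varphi_C=\rho(C)\,\psi_C
\]
restricts to isomorphisms $\ell(\mfo)\to\ell(\mfo^C)$.

\begin{lem}
\label{lem_flips}
The isomorphisms $\varphi_C$ satisfy the following relations.
\begin{enumerate}
\item If $C,C'$ are contractible circles of $D_v$, then $\varphi_C\varphi_{C'}=\varphi_{C'}\varphi_C$.
\item If $\mfo$ is compatible with an edge whose band is disjoint from $C$, then the maps $\varphi_C$ at its two ends agree on $\ell(\mfo)$.
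\item If $\mfo$ is compatible with an edge which merges contractible circles $C_1,C_2$ to $C$, or splits $C$ to contractible circles $C_1,C_2$, then $\varphi_C=\varphi_{C_1}\varphi_{C_2}$ on $\ell(\mfo)$.
\end{enumerate}
\end{lem}

\begin{proof}
The domes of $C$ and $C'$ can be made disjoint, so $\beta_C\beta_{C'}=\pm\beta_{C'}\beta_C$. This gives (1). Likewise $Z(b)\beta_C=\pm\beta_CZ(b)$ if $b$ is disjoint from $C$, and (2) follows from Lemma \ref{lem_signs}(1).

For (3), write $s=s(b)$ and $\psi=\psi_{C_1}\psi_{C_2}$. Suppose first that $b$ is a merge. The union of $b$ and the domes of $C_1,C_2$ is isotopic to the dome of $C$, so
\[
Z(b)\beta_{C_1}\beta_{C_2}=\pm\beta_C .
\]
Take $y$ in one of the lines for $D_v\setminus(C_1\cup C_2)$. Two components of $\beta_{C_1}\beta_{C_2}y$ are compatible with $b$. Let $z$ be the one that induces the counterclockwise orientation on $C$. If the disks are disjoint, then $z$ is positive and the other component is $h^{-2}\psi z$. If they are nested, then $z$ is negative and the other component is $\psi z$. In both cases, the image under $Z(b)$ is a non-zero multiple of $\tau z+sh^{-1}\tau\psi z$. Therefore
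\[
\psi_C\,\tau=s\,\tau\,\psi .
\]

Now suppose $b$ is a split. Let $\tau'$ be the map of the reverse merge, normalized with the same sign $s$. The preceding argument gives $\psi_C\tau'=s\tau'\psi$. By \eqref{eqn_neck}, we have $\tau'\tau=\pm H_C/h$, which anticommutes with $\psi_C$. Since $\tau'$ is injective on the compatible lines, we obtain
\[
\tau\,\psi_C=-s\,\psi\,\tau .
\]
In both cases, (3) follows from Lemma \ref{lem_signs}(2).
\end{proof}

\subsection{The cellular case}
Fix a point $q$ in a face of $D$, away from the crossings.

\begin{lem}
\label{lem_cellular}
Suppose every face of $D$ is a disk. Then there are generators $e_\mfo\in\ell(\mfo)$ and units $\theta_\mfo\in\Lambda^\times$ with the following property. If $C$ is a counterclockwise contractible circle of a resolution oriented by $\mfo$, then $\theta_{\mfo^C}=\theta_\mfo$ and
\[
\varphi_C\,e_\mfo=
\begin{cases}
e_{\mfo^C}&\text{if }q\notin\Delta(C),\\
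\theta_\mfo\,e_{\mfo^C}&\text{if }q\in\Delta(C).
\end{cases}
\]
\end{lem}

\begin{proof}
\textbf{Step 1: faces.} Call a face $f$ \emph{reversible} for $\mfo$ if it does not lie on the right of any arc. Two corners of reversible faces cannot be adjacent at a crossing, because the arc between them would have both corners on its left. So there is a resolution oriented by $\mfo$ in which the boundary of every reversible face $f$ is a counterclockwise circle. Reversing this circle gives an orientation $\mfo^f$ and a map $\varphi_f:\ell(\mfo)\to\ell(\mfo^f)$. By Lemma \ref{lem_flips}(2), this map is independent of the resolution. If $f\neq f'$ are both reversible, then each remains so after the other is reversed, and $\varphi_f\varphi_{f'}=\varphi_{f'}\varphi_f$ by Lemma \ref{lem_flips}(1).

Let $G$ be the graph whose vertices are the Eulerian orientations, with an arrow $\mfo\to\mfo^f$ for each reversible face $f$. A path in $G$ may traverse arrows in either direction. Its \emph{transport} is the composition of the maps $\varphi_f^{\pm1}$, and its \emph{content} is the corresponding signed sum of faces.

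\textbf{Step 2: circles.} Regard $\Delta(C)$ as a sum of faces. We claim that $\varphi_C:\ell(\mfo)\to\ell(\mfo^C)$ is the transport of a path with content $\Delta(C)$ if $C$ is counterclockwise, and $-\Delta(C)$ otherwise. We use induction on the number of faces in $\Delta(C)$.

If no trace lying in $\Delta(C)$ has an endpoint on $C$, then $C$ is the boundary of the face on its inner side. This face is a disk, so it equals $\Delta(C)$, and the claim holds by Step 1.

If such a trace has both endpoints on $C$, then $\mfo$ allows the other smoothing of that crossing. Changing the smoothing replaces $C$ by $C_1,C_2$ with $\Delta(C)=\Delta(C_1)+\Delta(C_2)$. The claim follows from Lemma \ref{lem_flips}(3) and the induction hypothesis.

Otherwise, a trace joins $C$ to a circle $C'$ inside $\Delta(C)$. The claim holds for $C'$ by induction, and $\varphi_{C'}$ commutes with $\varphi_C$. We may therefore reverse $C'$ if necessary, and assume that $\mfo$ allows the other smoothing. Changing the smoothing replaces $C,C'$ by a circle $C''$ with $\Delta(C'')=\Delta(C)-\Delta(C')$. Lemma \ref{lem_flips}(3) and the induction hypothesis again prove the claim.

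\textbf{Step 3: closed paths.} We show that a closed path with content zero has trivial transport. By Step 1, a backward step followed by a forward step can be cancelled if the two faces are equal, and exchanged otherwise. This changes neither the content nor the transport. After finitely many such moves, all forward steps precede all backward steps. So it suffices to compare two forward paths with the same starting point and the same content. Let $f$ be the first face reversed in the first path. Along the second path, $f$ stays reversible until its first occurrence, so that occurrence can be commuted to the beginning. By induction on the length, the two transports agree.

An arrow changes the $1$--cycle $\mfo$ by $-2\partial f$. Hence the content of any closed path is $m[R]$ for some $m\in\bZ$. On each component of $G$, the transport around closed paths is therefore a homomorphism from a subgroup of $\bZ$ to $\Lambda^\times$. As $\Lambda^\times$ is divisible, it has the form $m\mapsto\theta^m$. After dividing $\varphi_f$ by $\theta$ when $q\in f$, all closed paths have trivial transport, and we can choose generators $e_\mfo$ that are preserved by transport. The lemma now follows from Step 2.
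\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
We may assume that $D$ is non-empty. Choose disjoint arcs with endpoints on $D$ that cut its faces into disks; when $B$ is a disk, choose them outside $B$. Insert a crossing along each arc in such a way that its $1$--smoothing restores $D$. The cube of $D$ is a subcube of the new one. The signs $s$ and $\rho$ are unchanged on it, since \eqref{eqn_n} ignores $1$--smoothings. So we may assume that every face is a disk.

Take $e_\mfo$ and $\theta_\mfo$ from Lemma \ref{lem_cellular}. Since $\chi(R)\ne0$, on each component of $G$ we can choose $u\in\Lambda^\times$ with $u^{2\chi(R)}=\theta_\mfo$. Fix a vector field on $R$ whose only zero is $q$, and let $\rot$ denote the total rotation number of an oriented multicurve with respect to it. A positive surgery lowers $\rot$ by one, and a negative surgery raises it by one. By the Poincar\'e--Hopf theorem, a counterclockwise circle $C$ has rotation number $1$ if $q\notin\Delta(C)$, and $1-\chi(R)$ if $q\in\Delta(C)$. Define
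\[
e_{v,\mfo}=u^{\rot(D_v,\mfo)+|v|}\,e_\mfo\in\ell(D_v,\mfo),\qquad h'=u^{-2}h .
\]
In terms of the $e_{v,\mfo}$, the merges and splits are given by \eqref{eqn_Lee} with $h'$ in place of $h$. Moreover, for every counterclockwise $C$ we have $\psi_C\,e_{v,\mfo}=\rho(C)u^2e_{v,\mfo^C}$, whether or not $q\in\Delta(C)$. Hence
\begin{equation}
\label{eqn_match}
(1+h^{-1}\psi_C)\,e_{v,\mfo}=e_{v,\mfo}+\rho(C)\,(h')^{-1}e_{v,\mfo^C}.
\end{equation}

Apply \eqref{eqn_birth} to each contractible circle of $D_v$, oriented counterclockwise, and replace $H_C\beta_C$ by $\frac12(h-H_C)\beta_C$. This shows that $Z(D_v)$ has the following basis: start with $e_{v,\mfo}$, where $\mfo$ is counterclockwise on all contractible circles, and apply either $1+h^{-1}\psi_C$ or $\psi_C$ for each such circle $C$. By \eqref{eqn_match}, these vectors agree up to units with the basis of $V_{h'}(D_v)$ defined by \eqref{eqn_basis}.

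In that basis, the merges and splits are given by the list in Section \ref{sec_band} with $h'$ in place of $h$. Now reduce modulo $t$. Then $h'$ becomes zero and $Z(D_v)$ becomes $\SiHI(D_v)$. The one-to-one maps vanish by Proposition \ref{prop_band}. This identifies $\CI(D)$ with $\cC(D;B)\ot\bC$. \qed

\section{Khovanov homology}
\label{sec_Kh}

\begin{thm}
\label{thm_invariance}
Let $D$ be a diagram of an oriented link $L\subset(-1,1)\times R$ with $n_-$ negative crossings. The homology of $\cC(D)\ot\bC$, graded by $|v|-n_-$, depends only on the isotopy class of $L$.
\end{thm}

\begin{proof}
Suppose $D$ and $D'$ differ by a Reidemeister move in a disk $B$, and color $B$ for the two diagrams so that the colorings agree near $\partial B$. By Theorem \ref{thm_main}, it suffices to compare $\cC(D;B)\ot\bC$ with $\cC(D';B)\ot\bC$. In this proof, $h$ is again a formal variable.

For a crossingless tangle $T\subset B$ with the same endpoints as $D\cap B$, let $F(T)$ be the complex $\cC_h\big(T\cup(D\setminus B);B\big)\ot\bC$. Its definition makes sense even if $T$ has closed components. Let $S\subset[0,1]\times B$ be a cobordism from $T$ to $T'$. An orientation of $S$ orients its level sets. Give each oriented component $S_i$ the weight $(\kappa_ih)^{m_i}$, where $\kappa_i$ is $1$ or $-1$ according as black is on the left or on the right of its level sets, and
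\[
2m_i=\rot(S_i\cap T')-\rot(S_i\cap T)-\chi(S_i,S_i\cap T).
\]
Here $\rot$ is the turning number in the disk. Define $F(S)$ on the generators $e_\mfo$ by summing over the orientations of $S$ that extend $\mfo$, with the product of the weights as coefficient.

This construction is invariant under isotopy, respects composition, and commutes with the differential. A saddle gives \eqref{eqn_Lee}. By Lemma \ref{lem_signs}(3), a birth gives the tensor product with $\vp$, and a death sends $\vp$ to $0$ and $\vm$ to $1$. Births and deaths do not change $\rho$ on the other circles, since they change the last two terms of $n$ by amounts of equal parity. Hence $F(S)$ is a chain map defined over $\bC[h]$.

A sphere evaluates to $h^{-1}-h^{-1}=0$ and a torus to $2$. A handle on $S_i$ multiplies its weight by $\kappa_ih$, and a tube can join two sheets only if they have the same $\kappa$. So the neck-cutting relation \eqref{eqn_neck} holds. Since $2$ is invertible, $F$ satisfies the relations $S$, $T$ and $4Tu$ of Bar-Natan \cite{BN}. Applying $F$ to his complex of the tangle $D\cap B$ gives $\cC_h(D;B)\ot\bC$, and similarly for $D'$. These are homotopy equivalent after the degree shift by \cite[Theorem 1]{BN}. Setting $h=0$ finishes the proof.
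\end{proof}

The next theorem is the positive part of the conjecture of \cite{LXZ2}. Its homological hypothesis always holds when $\Sigma$ is planar.

\begin{thm}
\label{thm_conjecture}
Let $\Sigma$ be $R$, or a compact connected subsurface of $R$ whose complement has no disk component. Suppose $D\subset\Sigma$ is a diagram of a link $L$ with $[L]=0$ in $H_1(\Sigma,\partial\Sigma;\bZ/2)$. Then for every $\lambda\in\bC\setminus\{0\}$, the complex $\CI(D)$ is isomorphic to $\CKh_\lambda(D)$ over $\bC$. Thus the spectral sequence converging to $\SiHI(\overline L)$ has second page $\SiKh_\lambda(L;\bC)$.
\end{thm}

\begin{proof}
Give a generator the degree $j=|v|+\#\vp-\#\vm$. In $\CKh_\lambda(D)$, Case (9) raises $j$ by one and the other cases preserve it. Rescaling each generator by $\lambda^j$ therefore reduces the statement to $\lambda=1$.

The hypothesis says that $\Sigma\setminus D$ has a checkerboard coloring. If $\Sigma=R$, the result follows from Theorem \ref{thm_main} with $B=R$ and \eqref{eqn_checkerboard}. Otherwise, note that $\cC(D)$ and $\CKh_1(D)$ depend only on $\Sigma$, because the disks $\Delta(C)$ lie in $\Sigma$. Form a closed surface $R'$ by capping each boundary circle of $\Sigma$ with its own surface of genus two. The coloring extends to $R'$. Applying Theorem \ref{thm_main} on $R'$, with $B=\emptyset$ and with $B=R'$, gives $\cC(D)\ot\bC\cong\CKh_1(D)\ot\bC$. Now apply Theorem \ref{thm_main} on $R$.
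\end{proof}

As a consequence, the detection theorem \cite[Theorem 6.1]{LXZ2}, which concerns genus zero and $\bZ/2$ coefficients, extends as follows.

\begin{cor}
Let $\Sigma$ be a compact connected oriented surface with non-empty boundary, let $L\subset(-1,1)\times\Sigma$ be a non-empty link, and let $\bF$ be a field. Suppose that $[L]=0$ in $H_1(\Sigma,\partial\Sigma;\bZ/2)$, or that $\bF$ has characteristic $2$. If $\dim\SiKh_1(L;\bF)\le2$, then $L$ is isotopic to a knot embedded in $\{0\}\times\Sigma$.
\end{cor}

\begin{proof}
Embed $\Sigma$ in a closed surface as in Theorem \ref{thm_conjecture}. The universal coefficient theorem gives $\dim\SiHI(\overline L)\le\dim\SiKh_1(L;\bF)$. In the first case we use Theorem \ref{thm_conjecture}; in the second we use Theorem \ref{thm_main} and the fact that $\cC(D)$ reduces to $\CKh_1(D)$ mod $2$. By \cite[Proposition 2.13]{LXZ1}, $\SiHI(\overline L)$ is the sutured instanton homology of $\overline L$ in $[-1,1]\times\Sigma$. By \cite[Theorem 1.3]{LXZ1}, a link for which this group has dimension at most two is isotopic to an embedded knot.
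\end{proof}

\section{A counterexample}
\label{sec_counter}

In this section $R$ may also be a torus. The argument does not use Theorem \ref{thm_main}.

\begin{thm}
\label{thm_counterexample}
Let $R$ be a closed oriented surface of positive genus. Every non-zero class in $H_1(R;\bZ/2)$ is represented by a link $L$ with a four-crossing diagram such that
\[
\dim\SiKh_\lambda(L;\bC)=8\quad\text{for all }\lambda\in\bC,\qquad \dim\SiHI(L)=\dim\SiHI(\overline L)=12 .
\]
In particular, there is no spectral sequence from $\SiKh_\lambda(L;\bC)$ to $\SiHI(L)$ or $\SiHI(\overline L)$.
\end{thm}

Represent the class by a non-separating circle $\ga$, and let $\alpha$ be a circle meeting $\ga$ once. In an annulus around $\alpha$, let $K$ be the closure of the full twist on two strands, with the sign chosen so that the $0$--smoothings are braid-like. Let $L=K\cdot\ga$. The choice of $K$ is suggested by the dependence of its quantum annular homology on the deformation parameter \cite{BPW}. The theorem follows from the next two lemmas.

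\begin{lem}
We have $\dim\SiHI(L)=\dim\SiHI(\overline L)=12$.
\end{lem}

\begin{proof}
The annular Khovanov complex of $K$ is $\bC^4\to\bC^4\to\bC^4$, with differentials of ranks $1$ and $2$. So its homology has dimension $6$, and the same holds for $\overline K$. By \cite[Theorem 1.1]{Xie}, these groups are the second pages of the spectral sequences for $\AHI(\overline K)$ and $\AHI(K)$. The only possible higher differential goes from the first vertex of the square to the last. The instanton homology of each resolution is a tensor product over its circles, so it is supported in a single mod $2$ degree. The edge maps are non-zero and the total differential is odd, so the first and last vertices have the same total parity. The higher differential therefore vanishes. By (I2) and (I4), both dimensions in the statement equal $6\cdot2$.
\end{proof}

\begin{lem}
We have $\dim\SiKh_\lambda(L;\bC)=8$ for every $\lambda$.
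\end{lem}

\begin{proof}
Write a vertex of the cube as $(x,y)$, where $x\in\{0,1\}^2$ resolves the crossings of $K$, and $y\in\{0,1\}^2$ resolves the two crossings with $\ga$. If $x=00$, then each of the four resolutions is a single essential circle. If $x\ne00$, then $K$ is resolved to a contractible circle that passes over $\ga$ twice, together with a further contractible circle $M$ when $x=11$. Apart from $M$, the resolution is then one essential circle for $y=00$ or $11$. For the other two values of $y$, it is an essential circle together with a contractible circle, $C_l$ or $C_r$, on the left or on the right of $\ga$.

Every resolution thus has exactly one essential circle. So $\lambda$ does not occur, and the complex is the sum of two isomorphic complexes, indexed by the orientation of that circle. We show that each has homology of dimension $4$.

All edges at the vertices $(00,00)$ and $(00,11)$ are one-to-one, so these vertices contribute $2$. On the remaining vertices, we first take homology in the $y$--direction. For $x=00$, the result is $\bC^2$. For $x=10$ and $x=01$, the complex in the $y$--direction is
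\[
\bC\longrightarrow\langle\vp^l,\vm^l\rangle\oplus\langle\vp^r,\vm^r\rangle\longrightarrow\bC,
\]
where $1\mapsto\vm^l+\vm^r$, $\vp^l\mapsto1$ and $\vp^r\mapsto-1$. Its homology $A$ has the basis
\[
a=[\vp^l+\vp^r],\qquad a'=[\vm^l]=-[\vm^r].
\]
For $x=11$, the result is $A\ot\langle\vp,\vm\rangle$, where the second factor belongs to $M$. All these groups lie in degree $|y|=1$, so the homology is computed by the induced complex
\[
\bC^2\longrightarrow A\oplus A\longrightarrow A\ot\langle\vp,\vm\rangle .
\]

The first map splits off $C_l$ or $C_r$ with the label $\vm$. Its image is spanned by $(a',a')$, so its rank is $1$. The second map splits off $M$, on the left of $\ga$ for one copy of $A$ and on the right for the other. Up to the signs of the cube, both components send $a'$ to $a'\ot\vm$, and they send $a$ to
\[
a\ot\vm+[\vm^l]\ot\vp\qquad\text{and}\qquad a\ot\vm+[\vm^r]\ot\vp
\]
respectively. Since $[\vm^l]=-[\vm^r]=a'$, the second map has rank $3$ over $\bC$. The induced complex therefore has homology of dimension $10-2(1+3)=2$, and the total dimension is $2(2+2)=8$.
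\end{proof}

\end{document}
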